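\documentclass[amsmath,amssymb,twocolumn,prb]{revtex4}

\begin{document}

\title{Charge gap and stability of the insulating state in a random array of superconducting and normal grains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Near the Clogston field a strongly coupled granular superconductor becomes a random mixture of superconducting and normal grains. Its charge gap has so far been calculated for a checkerboard pattern, with stability tested to first order. We find the gap of the random array throughout the range of fields in which neither component percolates. It equals the checkerboard value times the conductivity of the network of domain walls. Within the low-energy phase action we prove this asymptotic formula to all orders in cotunneling and Josephson coupling. We also show that the insulator survives at parametrically larger intergrain conductance than previously estimated.
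\end{abstract}

\maketitle

\section{Introduction}

Disordered superconducting films show a large magnetoresistance peak on the high-field side of the superconductor-insulator transition.\cite{Baturina,Shahar} Beloborodov, Fominov, Lopatin, and Vinokur\cite{BFLV} (BFLV) explained how a granular film can develop such a peak even at large intergrain conductance $G$ (in units of $2e^2/\hbar$). Near the Clogston field some grains are superconducting (S) and others are normal (N), and an SN junction remains Coulomb blockaded at large $G$.\cite{MG} For a checkerboard of S and N grains they obtained the gap
\begin{equation}\label{cb}
\Delta_{\rm cb}\approx\frac{\Delta_0}{16\sqrt2\,\pi G}\ln\frac{GE_c}{\Delta_0}.
\end{equation}
Here $\Delta_0$ is the zero-field order parameter and $E_c$ is the charging energy of a grain. From the first correction to the gap they inferred stability for $G<G^*\sim(\Delta_0/\delta)^{1/3}$, where $\delta$ is the level spacing.

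To our knowledge these results have not been superseded; see Ref.~\onlinecite{RMP} for a review of granular systems. Random S/N mixtures were simulated as resistor networks, with the blockade energy as an input,\cite{Dubi} and a peak was also obtained for hopping between weakly coupled grains.\cite{CSS} The logarithm in Eq.~(\ref{cb}) is familiar from the electrostatics of regular junction arrays.\cite{Mooij}

The checkerboard leaves out important features of a film. In a random pattern like grains touch and form clusters of unbounded size, and the pattern changes with the field. Moreover, a small first correction does not establish stability. General theorems on the stability of gaps\cite{Yarotsky} do not apply, because the charges interact logarithmically and the N grains have gapless neutral excitations. In this paper we treat the random array directly.

\subsection{Main results}

Let the grains of a square array be superconducting independently with probability $p=p(H)$. Neither component percolates when
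\begin{equation}\label{window}
1-p_c<p<p_c,\qquad p_c\approx0.593 .
\end{equation}
For every such $p$ the electron gap is, to logarithmic accuracy,
\begin{equation}\label{main}
\Delta^{(e)}=s(p)\,\Delta_{\rm cb}.
\end{equation}
The number $s(p)$ is the conductivity of the network obtained by replacing each segment of S/N domain wall by a unit resistor. It is positive exactly in the interval (\ref{window}), tends to zero at both ends, and satisfies
\begin{equation}\label{sbound}
s(p)=s(1-p)\le\frac{(1-\nu)(1-\nu^2)}{1+\nu^2}\le\frac3{10},
\end{equation}
where $\nu=p^2+(1-p)^2$. Equation (\ref{main}) therefore gives the field dependence of the gap across the peak. It also shows that the checkerboard, for which $s=1$, overestimates the gap by a factor of at least $10/3$.

The insulator is stable, up to logarithmic factors, for
\begin{equation}\label{Gss}
G<G^{**}\sim\left(\frac{\Delta_0^2}{\alpha\delta}\right)^{1/3}=\left(\frac{\Delta_0}{\alpha}\right)^{1/3}G^* .
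\end{equation}
Here $\alpha$ is the typical orbital pair-breaking energy, whose spread among the grains we take to be of the same order. We work in the regime $G\delta\ll\alpha\ll\Delta_0$, where the Zeeman effect dominates and each grain switches at its own critical field. For $\alpha\sim(\Delta_0\delta)^{1/2}$ one has $G^{**}\sim(\Delta_0/\delta)^{1/2}$, so the exponent rises from $1/3$ to $1/2$. This is the natural limit of the mechanism, since the cotunneling conductance between N grains reaches unity there.

The derivation has two parts. Section~\ref{micro} obtains the low-energy couplings by the usual expansion in $1/G$, $G\delta/\Delta_0$, and $\alpha/\Delta_0$. Section~\ref{array} proves Eq.~(\ref{main}) for the resulting phase action without further approximation. The proof also covers the checkerboard.

\section{Grains and junctions near the Clogston field}\label{micro}

We use the microscopic model of BFLV. The grains are zero-dimensional, have a common $\Delta_0$, and carry no offset charges. They differ in their pair-breaking energies $\alpha_j$. Let $h$ be the Zeeman energy, $\tilde\omega=\omega-ih$, and $E=(\tilde\omega^2+\Delta^2)^{1/2}$. To first order in $\alpha_j$, the Usadel and self-consistency equations\cite{BFLV} give
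\begin{equation}\label{f}
f_j=\frac{\Delta}{E}-\alpha_j\frac{\Delta\tilde\omega^2}{E^4},\qquad \Delta=\Delta_0-\frac{\pi\alpha_j}4 .
\end{equation}
Pair breaking raises the energy of the S state by $(\alpha_j/\delta)\pi T\sum_\omega f^2=\pi\alpha_j\Delta_0/2\delta$ at $T=0$. Relative to the N state this energy is then $(2h^2-\Delta_0^2+\pi\alpha_j\Delta_0)/2\delta$. A grain is therefore superconducting if $\alpha_j<\alpha_c$, where
\begin{equation}\label{line}
\pi\alpha_c=2\sqrt2\,(h_0-h),\qquad h_0=\Delta_0/\sqrt2 .
\end{equation}
Whenever both kinds of grains are present, $h_0-h$ is of order $\alpha$.

At energies well below $\Delta_0$ an SN junction is a capacitor.\cite{BFLV,AES} Its action is $\int\dot\phi_b^2\,d\tau/4\epsilon$, where $\phi_b$ is the phase difference across the bond $b$ and
\begin{equation}
\epsilon=\frac{\Delta_0}{4\sqrt2\,G}.
\end{equation}
An SS junction has Josephson energy $\sim G\Delta_0\gg\epsilon$, and charging effects across an NN junction are exponentially small in $G$.\cite{RMP} We therefore treat each cluster of like grains as a single conductor.

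Charge moves between clusters in fourth order in tunneling. Cotunneling through an S grain gives a conductance\cite{BFLV} $g\sim G^2\delta/\Delta_0$, and the Andreev conductance is no larger.

To find the Josephson coupling $-J\cos(2\phi_1-2\phi_2)$ through an N grain, expand the energy of that grain in its induced anomalous functions:
\begin{equation*}
\pi T\sum_\omega\Big[\frac{\tilde\omega\,{\rm sgn}\,\omega+\alpha_N}{\delta}ff^\dagger-\frac G2\sum_j(ff_j^\dagger+f^\dagger f_j)\Big].
\end{equation*}
The stationary value gives
\begin{equation}\label{Jint}
J=\frac{G^2\delta}2\,{\rm Re}\int_0^\infty\frac{f_1f_2\,d\omega}{\tilde\omega+\alpha_N}.
\end{equation}
Expanding in the pair-breaking energies requires three integrals:
\begin{align*}
{\rm Re}\int_0^\infty\frac{\Delta^2d\omega}{E^2\tilde\omega}&=\frac12\ln\Big(\frac{\Delta^2}{h^2}-1\Big),\\
{\rm Re}\int_0^\infty\frac{\Delta^2\tilde\omega\,d\omega}{E^5}&=\frac{\Delta^2}{3(\Delta^2-h^2)^{3/2}},\\
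{\rm Re}\int_0^\infty\frac{\Delta^2d\omega}{E^2\tilde\omega^2}&=-\frac\pi{2\Delta}.
\end{align*}
The first vanishes at $\Delta=\Delta_0$, $h=h_0$. Using Eqs.~(\ref{f}) and (\ref{line}) we obtain
\begin{equation}\label{J}
J=\frac{G^2\delta}{2\Delta_0}\Big[\pi\alpha_c+\frac\pi2\alpha_N-\Big(\frac\pi4+\frac{2\sqrt2}3\Big)(\alpha_1+\alpha_2)\Big].
\end{equation}
BFLV noted the zero at $h_0$ in a footnote and gave the expansion for equal $\alpha_j$, with which Eq.~(\ref{J}) agrees. Their threshold $G^*$, however, uses $J\sim G^2\delta$. Equation (\ref{line}) shows that coexistence itself holds the field near this zero, so that $J$ is smaller by a factor $\alpha/\Delta_0$ throughout the peak.

Since the leading term cancels, we must estimate the omitted ones. The virtual states in Eq.~(\ref{Jint}) lie at energies of order $\Delta_0$. Their Coulomb shifts change $J$ by a fraction $\epsilon/\Delta_0\sim1/G$ of $G^2\delta$. Each further pair of tunneling vertices brings a factor $G\delta/\Delta_0$. Mesoscopic fluctuations of a sum over $\Delta_0/\delta$ levels bring at most $(\delta/\Delta_0)^{1/2}$. These three effects contribute $g$, $g^2$, and $g^{3/2}$ to $J/\epsilon$. The dimensionless strength of all the transfer processes is thus
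\begin{equation}\label{lambda}
\lambda\sim\max\big\{g,\,(G/G^{**})^3\big\}.
\end{equation}
For $G\delta\ll\alpha$ one has $g^2\ll(G/G^{**})^3$. Hence $\lambda\lesssim(G/G^{**})^{3/2}$ for $G<G^{**}$, which leads to Eq.~(\ref{Gss}).

\section{Random array of grains}\label{array}

Consider a periodic $L\times L$ array with unit lattice spacing. Phases $\phi_i$ and potentials $v_i$ are constant on clusters. The action is $S=S_0+\sum_xS_x$, with
\begin{equation}\label{S0}
S_0=\frac14\int\dot\phi\,\hat C\dot\phi\,d\tau,\quad
v\hat Cv=\sum_i\frac{v_i^2}{E_c}+\sum_b\frac{v_b^2}{\epsilon},
\end{equation}
where $v_b$ is the difference across the bond $b$. Cluster charges $Q$ have energy $QUQ$, with $U=\hat C^{-1}$. The screening length is of order $\Lambda=(E_c/\epsilon)^{1/2}$.

Charge transfer near the grain $x$ is described by
\begin{equation}\label{Sx}
S_x=\int V_x\,d\tau+\iint\frac{|F_x(\tau)-F_x(\tau')|^2}{(|\tau-\tau'|+\Delta_0^{-1})^2}\,d\tau\,d\tau' .
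\end{equation}
The real function $V_x$ and the vector $F_x$ are $2\pi$-periodic functions of the $\phi_b$ on the set ${\cal B}_x$ of bonds within a fixed distance of $x$. They are $\pi$-periodic in the phase of each S cluster. Beyond this we assume only
\begin{gather}
|V_x|\le\lambda\epsilon,\qquad|F_x|^2\le\lambda,\nonumber\\
|F_x(\phi)-F_x(\phi')|^2\le\lambda\sum_{b\in{\cal B}_x}(\phi_b-\phi_b')^2 .\label{small}
\end{gather}
Josephson terms of any sign and with any magnetic phases belong to $V_x$. Cotunneling and Andreev reflection give components of $F_x$ built from $e^{i(\phi_i-\phi_j)}$ and $e^{2i(\phi_i-\phi_j)}$. The second term of Eq.~(\ref{Sx}) is generated by Ohmic oscillator baths.\cite{CL} The model therefore has a Hamiltonian $\hat H$, which is real in the phase representation and contains the charges only through $QUQ$.

We take the trace over states with zero total charge and even charge on S clusters. In the path integral, $\phi_i(\beta)-\phi_i(0)$ then equals an arbitrary common angle modulo $2\pi$ (modulo $\pi$ on S clusters). Our bounds are uniform in $\beta$. As $\beta\to\infty$,
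\begin{equation}\label{spec}
{\cal G}_{iq}(\tau)=\big\langle e^{iq[\phi_i(\tau)-\phi_i(0)]}\big\rangle=\int e^{-E\tau}d\mu_{iq}(E),
\end{equation}
where $\mu_{iq}$ is a probability measure. The gap $\Delta_{iq}$ is the lower edge of its support. It is the threshold for adding an electron to an N grain ($q=1$) or a Cooper pair to an S grain ($q=2$).

\medskip\noindent\textbf{Theorem.} \emph{Fix $p$ in the interval (\ref{window}) and put $u=\ln L^2$. Let $\Lambda\to\infty$ with}
\begin{equation}\label{hyp}
E_c\ge\Delta_0,\quad L\ge\Lambda,\quad\frac{\ln u}{\ln\Lambda}\to0,\quad\lambda\le u^{-34}.
\end{equation}
\emph{With probability tending to one over the S/N pattern, for all grains $i$, all couplings obeying Eq.~(\ref{small}), and $q=1,2$,}
\begin{equation}\label{thm}
q-o(1)\le\frac{\Delta_{iq}}{\Delta^{(e)}}\le q^2+o(1),\quad
\Delta^{(e)}=\frac{s(p)\,\epsilon}{2\pi}\ln\Lambda .
\end{equation}
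\emph{The same holds for the checkerboard with $s=1$.}
\medskip

For $q=1$ this is Eq.~(\ref{main}). For $q=2$ it excludes pair condensation. The size $L$ may be any power of $\Lambda$. Some restriction on $L$ is unavoidable, because a cluster of $n$ grains has $U_{ii}\le E_c/n$, so an infinite random array has no hard gap. We have not optimized the power 34.

In the proof we set $\lambda=u^{-34}$ and fix a small $\eta>0$, which is sent to zero at the end. Positive constants $c$ may change from line to line and do not depend on $\eta$; the terms $O(\cdot)$ may. The symbol $\mathsf E$ denotes the average over patterns.

\subsection{The network of domain walls}

Let $\mathbf z$ denote the corners where four grains meet. Put $w_\mu(\mathbf z)=1$ if the segment from $\mathbf z$ to $\mathbf z+\mathbf e_\mu$ separates S from N, and $w_\mu(\mathbf z)=0$ otherwise. On the infinite lattice define
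\begin{equation}\label{sdef}
s(p)=\inf_\psi\ \mathsf E\sum_{\mu=1,2}w_\mu\,[\nabla_\mu(z_1+\psi)]^2 .
\end{equation}
Here $\nabla_\mu$ is the lattice difference, and $\psi(\mathbf z)$ is any function of the pattern in a finite neighborhood of $\mathbf z$, the same at every corner. The symmetry $s(p)=s(1-p)$ is immediate.

We use two facts about site percolation on the square lattice.\cite{Kesten} For $p<p_c$ the size of an S cluster has an exponential tail. For $p\ge p_c$ every point is almost surely surrounded by an S circuit.

Outside the interval (\ref{window}), including its ends, every connected set of walls is finite, since a wall cannot cross a circuit of like grains. Choose $\psi$ to make $z_1+\psi$ constant on all such sets of diameter less than $R$, with $\psi=0$ elsewhere. Letting $R\to\infty$ gives $s=0$. As an infimum of polynomials in $p$, $s$ is upper semicontinuous, so it tends to zero at the ends.

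Inside the interval, let $\bar{\mathbf x}_i$ be the centroid of the cluster of grain $i$. Rotating $\nabla\bar x_2$ by $90^\circ$ gives a stationary, divergence-free current on the walls with mean $\mathbf e_1$. Its average scalar product with $\nabla(z_1+\psi)$ is 1 for every $\psi$. The Cauchy-Schwarz inequality gives $s\ge1/\mathsf E|\nabla\bar x_2|^2>0$.

For the upper bound take $\psi=t[w_1(\mathbf z)-w_1(\mathbf z-\mathbf e_1)]$. A segment is a wall with probability $1-\nu$. On a horizontal wall the gradient is $1-t(n+n')$, where $n,n'\in\{0,1\}$ are independent with mean $\nu$. On a vertical wall it has mean zero and variance $2(1-\nu)t^2$. Thus
\begin{equation*}
s\le(1-\nu)\big[1-4\nu t+2(1+\nu^2)t^2\big],
\end{equation*}
and minimizing over $t$ gives Eq.~(\ref{sbound}).

We next construct nearly harmonic coordinates, a standard device of homogenization theory.\cite{JKO} We need positions $\mathbf Y$ of the corners and $\mathbf X$ of the grains, with $\mathbf X$ constant on clusters, such that for all unit vectors $\boldsymbol\xi$
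\begin{subequations}\label{XY}
\begin{align}
\mathsf E\sum_\mu w_\mu(\boldsymbol\xi\cdot\nabla_\mu\mathbf Y)^2&\le(1+\eta)\,s,\label{Y}\\
\mathsf E\sum_\mu(\boldsymbol\xi\cdot\nabla_\mu\mathbf X)^2&\le(1+\eta)/s.\label{X}
\end{align}
\end{subequations}
By square symmetry, Eq.~(\ref{Y}) holds for $\mathbf Y=\mathbf z+\boldsymbol\psi$ if the two components of $\boldsymbol\psi$ are nearly optimal for the two axes.

To obtain $\mathbf X$, let $I$ be the mean-square limit of $w_\mu\nabla_\mu(z_1+\psi)$ along a minimizing sequence. Minimality gives ${\rm div}\,I=0$ and $\mathsf EI_1=\mathsf E|I|^2=s$, and reflection symmetry gives $\mathsf EI_2=0$. Rotating $I/s$ by $90^\circ$ produces a curl-free field on the bonds between grains. Its potential $\Phi$ is constant on clusters, with $\mathsf E\nabla\Phi=\mathbf e_2$ and $\mathsf E|\nabla\Phi|^2=1/s$.

It remains to make $\Phi$ local. The gradient of $\chi=\Phi-\bar x_2$ is stationary, is square integrable, and has zero mean. By the ergodic theorem, increments of $\chi$ over a distance $R$ are $o(R)$ in mean square. Divide the lattice into squares of side $R$ by rows and columns of grains, and let $d_i$ be the distance from the cluster of $i$ to these lines. In each square subtract from $\chi$ its central value, and clip the result to $[-d_i,d_i]$.

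The new function is bounded and constant on clusters. Its gradient is at most $|\nabla\chi|+|\nabla d|$, and $|\nabla d|$ is bounded by the sizes of the two adjacent clusters. The clipping acts on a vanishing fraction of bonds as $R\to\infty$. After averaging over the $R^2$ positions of the grid, we thus have a bounded stationary function whose gradient tends to $\nabla\chi$ in mean square.

Finally, replace this function by its conditional expectation given the cluster and a neighborhood of it of large fixed width. By martingale convergence the change is arbitrarily small. Adding back $\bar x_2$ defines $X_2$, and $X_1$ is constructed in the same way. The two limiting fields are orthogonal by symmetry, which proves Eq.~(\ref{X}).

Now divide the sample into boxes with sides between $\ell=u^{10}$ and $2\ell$. With probability tending to one:

(i) every cluster has at most $cu$ grains;

(ii) the inequalities (\ref{XY}), with $2\eta$ in place of $\eta$, hold for the average over each box.

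\noindent Property (i) follows from the exponential tail. On that event the terms in Eq.~(\ref{XY}) coincide with truncated variables of size $cu^2$ and range $cu$. Hoeffding's inequality, applied on sublattices of spacing $cu$, bounds the failure probability for a box by $cu^2\exp(-c\eta^2u^{14})\ll L^{-2}$. This gives (ii). From now on the pattern is fixed and has these two properties. The checkerboard has them with $\mathbf X=\mathbf x$, $\mathbf Y=\mathbf z$, and $s=1$.

\subsection{Electrostatic energy of an added charge}

We begin with the upper bound in Eq.~(\ref{thm}). Since $\hat H$ is real, $\langle Q\rangle=0$, and the first moment of $\mu_{iq}$ is $q^2U_{ii}$. Hence $\Delta_{iq}\le q^2U_{ii}$. Any flux $D_b$ on the bonds gives, by Thomson's principle,
\begin{equation}\label{Thomson}
U_{ii}\le\epsilon\sum_{b\in{\rm SN}}D_b^2+E_c\sum_j(\delta_{ij}-{\rm div}D_j)^2 .
\end{equation}
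Let $2\pi D_b$ be the increment of the polar angle of $\mathbf Y-\mathbf x_i$ along the segment crossing $b$. Within a large fixed distance of $i$ use $\mathbf z$ in place of $\mathbf Y$. Then ${\rm div}D_j=\delta_{ij}$. At distance $r$, $D_b$ is the azimuthal component of $\nabla\mathbf Y/2\pi r$, up to $O(r^{-2})$.

Cut $D$ off smoothly between $r=\Lambda/4$ and $\Lambda/2$. This leaves charges $O(\Lambda^{-2})$ on $O(\Lambda^2)$ grains, so the last term in Eq.~(\ref{Thomson}) is $O(\epsilon)$. Applying property (ii) to the boxes with $r\gg\ell$ gives
\begin{equation}
U_{ii}\le(1+2\eta)\frac{s\epsilon}{2\pi}\ln\Lambda+O(\epsilon\ln u),
\end{equation}
which proves the upper bound.

The lower bound must allow for arbitrary polarization of the array. We prove it for a network containing additional short circuits, which will represent quantum fluctuations. Suppose that clusters are merged into connected groups $a$, of $|a|$ grains each. Call the grouping \emph{sparse} if $|a|\le cu^6$ for all $a$, and at most $cu^7$ grains in each box belong to merged clusters. Let $U'$ be the inverse of $\hat C$ restricted to potentials that are constant on groups. From $v\hat Cv\le(9/\epsilon)\sum_iv_i^2$ we have
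\begin{equation}\label{diag}
QU'Q\ge\frac\epsilon9\sum_a\frac{Q_a^2}{|a|}.
\end{equation}
We claim that for any sparse grouping, and any \emph{integer} charges with total $q=1$ or 2,
\begin{equation}\label{integer}
QU'Q\ge(1-c\eta)\,q\,\Delta^{(e)} .
\end{equation}

Assign to each group the position $\mathbf X_a$ of one of its clusters. This changes $\sum|\nabla\mathbf X|^2$ in a box by at most $cu^7u^{12}=o(\ell^2)$, so property (ii) survives with $3\eta$. Take the trial potential $v_a=\bar v(\mathbf X_a)$, where $\bar v$ contains only wave numbers $k\le k_0=u^{-11}$.

For any function $\Psi$ with this band limit, the Sobolev inequality gives $\sum_{\rm boxes}\ell^2\sup|\Psi|^2\le c\int|\Psi|^2$, the supremum being over a box and its neighbors. Apply this to $\bar v$ and to its second derivatives. Replacing $\nabla\bar v$ by a constant in each box then causes a relative error $O(k_0\ell)=o(1)$, and
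\begin{equation*}
v\hat Cv\le\frac{1+c\eta}{s\epsilon}\int\big(|\nabla\bar v|^2+c\Lambda^{-2}\bar v^2\big)\,d^2x .
\end{equation*}
Since $QU'Q\ge2Q\cdot v-v\hat Cv$, optimizing over $\bar v$ yields
\begin{equation}\label{Fourier}
QU'Q\ge\frac{(1-c\eta)s\epsilon}{L^2}\sum_{k\le k_0}\frac{|Q_{\mathbf k}|^2}{k^2+c\Lambda^{-2}},
\end{equation}
where $Q_{\mathbf k}=\sum_aQ_ae^{-i\mathbf k\cdot\mathbf X_a}$.

To use the integrality of the charges, we combine a disk decomposition of the Fefferman-de la Llave type\cite{FL} with the argument behind hypermetric inequalities.\cite{DL} Let $n_r(\mathbf y)$ be the charge in the disk of radius $r$ centered at $\mathbf y$. It is an integer, so
\begin{equation*}
\int n_r^2\,d^2y\ge\int n_r\,d^2y=\pi r^2q .
\end{equation*}
Use Parseval's identity, divide by $2\pi^2r^3$, and integrate over $r$ from $r_1=u^{25}$ to $r_2=\eta\Lambda$. The result is
\begin{gather}
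\frac q{2\pi}\ln\frac{r_2}{r_1}\le\frac1{L^2}\sum_{\mathbf k}W_k|Q_{\mathbf k}|^2,\label{disk}\\
W_k=\frac2{k^2}\int_{r_1}^{r_2}J_1^2(kr)\frac{dr}r\le\min\Big\{\frac1{k^2},\frac{r_2^2}4,\frac c{k^3r_1}\Big\}.\nonumber
\end{gather}
The three bounds use the Bessel function properties $\int_0^\infty J_1^2(x)\,dx/x=1/2$, $|J_1(x)|\le x/2$, and $J_1^2(x)\le c/x$.

We may assume $QU'Q\le\epsilon u$, since otherwise Eq.~(\ref{integer}) is trivial. Then Eq.~(\ref{diag}) gives $|Q_{\mathbf k}|\le\sum_aQ_a^2\le cu^7$. The terms with $k>k_0$ in Eq.~(\ref{disk}) thus contribute at most $cu^{14}/k_0r_1=O(1)$. For the other terms, $W_k(k^2+c\Lambda^{-2})\le1+c\eta^2$. Comparing with Eq.~(\ref{Fourier}) and using $\ln u=o(\ln\Lambda)$ proves Eq.~(\ref{integer}).

\subsection{Stability with respect to the normal and superconducting states}

We now include the terms $S_x$ to all orders. The idea is to represent them exactly by rare random short circuits with positive weights. It adapts the expansion that Ioffe, Shlosman, and Velenik used for classical spin models.\cite{ISV}

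Divide imaginary time into blocks $I_m$ of length $t_0=u^4/\epsilon$, and call a pair $(x,m)$ a \emph{cell}. Splitting the integrals in Eq.~(\ref{Sx}) by blocks gives $\sum_xS_x=\sum_lA_l$, where each term $A_l$ involves one or two cells. Define
\begin{align*}
P_{bm}={}&\iint_{I_m^2}\frac{[\phi_b(\tau)-\phi_b(\tau')]^2}{(|\tau-\tau'|+\Delta_0^{-1})^2}\,d\tau\,d\tau'\\
&+\sum_{t\in\partial I_m}\int_{I_m}\frac{[\phi_b(\tau)-\phi_b(t)]^2}{|\tau-t|}\,d\tau .
\end{align*}
By Eq.~(\ref{small}), $|A_l|\le B_l$, where for blocks $m$ and $m'$
\begin{equation*}
B_l=\lambda\begin{cases}
u^4+\sum_bP_{bm},&m'=m,\\
4\sum_b(P_{bm}+P_{bm'}),&|m-m'|=1,\\
8(|m-m'|-1)^{-2},&|m-m'|\ge2,
\end{cases}
\end{equation*}
and $b$ runs over ${\cal B}_x$. In the second case we have split the phase increment at the common end point of the blocks.

We need two properties of the forms $P_{bm}$. The Cauchy-Schwarz inequality gives $P_{bm}\le4t_0\int_{I_m}\dot\phi_b^2\,d\tau$. In the white-noise average $\langle\cdot\rangle_0$ with weight $e^{-S_0}$, the variance of $\phi_b(\tau)-\phi_b(\tau')$ is at most $2\epsilon|\tau-\tau'|$. Since $t_0\Delta_0\le u^4\Lambda^2$, it follows that
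\begin{equation}\label{P}
\sum_{b,m}P_{bm}\le16u^4S_0,\qquad\langle P_{bm}\rangle_0\le cu^5 .
\end{equation}

Write the weight as
\begin{equation}
e^{-S}=e^{-S_1}\prod_l\big[1+(e^{B_l-A_l}-1)\big],
\end{equation}
with $S_1=S_0+\sum_lB_l$. Apart from a constant, which we drop, $S_1$ is quadratic in $\dot\phi$. It does not couple different blocks, and $S_1\le(1+\eta)S_0$.

Every term in the expansion of the product is nonnegative. The expansion therefore defines a joint probability distribution for $\phi$ and a set of \emph{active} terms $l$, those for which the second summand is chosen. Given $\phi$, the terms are active independently, with probabilities $1-e^{A_l-B_l}\le2B_l$. We call a cell active if an active term involves it.

To show that active cells are rare we use a Gaussian domination bound of the kind introduced in Ref.~\onlinecite{FSS}. For a real source $j(\tau)$, completing the square in $S_0$ gives
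\begin{equation*}
\big\langle e^{\int j\cdot\dot\phi}\big\rangle=e^{\int jUj}\,\frac{{\rm Tr}\,{\rm T}e^{-\int(\hat H+2i\,jUQ)d\tau}}{{\rm Tr}\,e^{-\beta\hat H}}\le e^{\int jUj}.
\end{equation*}
The last step is H\"older's inequality for traces, since the source only inserts unitary operators.

Let ${\cal P}$ be a quadratic form with $0\le{\cal P}\le S_0/2$. Averaging the last inequality over Gaussian sources gives
\begin{equation}\label{GD}
\langle e^{\cal P}\rangle\le\langle e^{\cal P}\rangle_0\le e^{2\langle{\cal P}\rangle_0},
\end{equation}
where we used $(1-y)^{-1/2}\le e^y$ for each eigenvalue $y\le1/2$.

If $n$ specified cells are active, at least $n/2$ of the terms involving them are active. For any $z\ge1$ the probability of this event is at most $z^{-n/2}\langle\exp(2z\sum'B_l)\rangle$, the sum running over those terms. Take $z=u^{29}$. By Eqs.~(\ref{P}) and (\ref{GD}) the average is at most $e^{cn}$. Hence
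\begin{equation}\label{rho}
{\rm Prob}(n\text{ given cells active})\le\rho^n,\quad\rho=cu^{-29/2}.
\end{equation}

In each block, merge the clusters touched by ${\cal B}_x$ for every active cell $(x,m)$. Call a resulting group \emph{large} if it contains at least $u$ active cells. Call the block \emph{bad} if some box contains at least $u^6$ active cells, or if the large groups together contain at least $u^5$.

Each kind of bad event is witnessed by a set of active cells, and we sum $\rho^n$ over the possible sets. For the first kind, $n=\lceil u^6\rceil$ and the sum is at most $L^2(4e\ell^2\rho/n)^n\le e^{u-u^6}$. For the second kind, regard two cells as adjacent if they touch a common cluster. By property (i), there are at most $L^2(cu)^n$ connected sets of $n$ cells. The sum over collections of large sets is therefore at most
\begin{equation*}
e^{-2u^5}\exp\Big[\sum_{n\ge u}L^2(ce^2u\rho)^n\Big]\le2e^{-2u^5}.
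\end{equation*}
Witnesses in different blocks are disjoint, so Eq.~(\ref{rho}) gives
\begin{equation}\label{bad}
{\rm Prob}(M\text{ given blocks bad})\le e^{-Mu^5}.
\end{equation}
In a good block the small groups have at most $cu^2$ grains each, and the large ones have at most $cu^6$ grains in total. The grouping is sparse, so Eq.~(\ref{integer}) applies.

We evaluate ${\cal G}_{iq}(Mt_0)$ by first fixing the following data:

(a) the initial phases and the set of active terms;

(b) the trajectories $\dot\phi_b$ on the bonds of all active cells;

(c) all phase differences modulo $2\pi$ at the ends of the blocks.

\noindent These data determine every active factor, as well as the boundary condition at $\tau=\beta$. The remaining weight is $e^{-S_1}$. The blocks are thus conditionally independent, and the conditional correlator is a product of $M$ factors, each of modulus at most one.

Consider a good block. Given (a) and (b), the fluctuations of the phase increments are Gaussian and constant on groups. Their covariance $2\Gamma$ satisfies
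\begin{equation}\label{Gamma}
\Gamma\ge\frac{t_0U'}{1+\eta}\ge{\rm diag}(\gamma_a),\qquad\gamma_a=\frac{u^4}{10|a|}.
\end{equation}
Modulo $2\pi$ they have the density $\sum_Qe^{-Q\Gamma Q-iQ\cdot\theta}$ relative to the uniform distribution, where $Q$ runs over integer vectors. Condition (c) leaves only the common angle free. Integrating over it, we find that the factor of this block has modulus $|Z_q/Z_0|$, where
\begin{equation}
Z_q=\sum_{Q:\ \sum_aQ_a=q}e^{-Q\Gamma Q-iQ\cdot\vartheta}
\end{equation}
and the real vector $\vartheta$ is fixed by the data. Similar sums arise when a free field is reconstructed from its values modulo $2\pi$.\cite{GS}

Let
\begin{equation*}
\Theta_\gamma(\theta)=\sum_ne^{-\gamma n^2+in\theta}=\sqrt{\frac\pi\gamma}\sum_ne^{-(\theta+2\pi n)^2/4\gamma}.
\end{equation*}
The first form for large $\gamma$ and the second for small $\gamma$ show that $|\ln\Theta_\gamma|\le c\gamma^{-1}e^{-\gamma/2}$.

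By Eq.~(\ref{Gamma}), the density of the increments is the convolution of $\prod_a\Theta_{\gamma_a}$ with a probability measure, and $Z_0$ is an average of this density. Therefore $Z_0\ge\prod_a\min_\theta\Theta_{\gamma_a}(\theta)$. Splitting the exponent in the numerator gives
\begin{equation*}
|Z_q|\le\exp\Big[-(1-\eta)\min_{\sum Q_a=q}Q\Gamma Q\Big]\prod_a\Theta_{\eta\gamma_a}(0).
\end{equation*}
Small groups contribute $O(L^2e^{-c\eta u^2})=o(1)$ to the logarithms of the two products. Large groups contribute $O(u^{-4}\sum|a|)=O(u^2)$. Both are negligible compared with $t_0\Delta^{(e)}\gg u^4$. Equation (\ref{integer}) now gives, for every $\vartheta$,
\begin{equation}
|Z_q/Z_0|\le\kappa\equiv e^{-(1-c\eta)q\Delta^{(e)}t_0}.
\end{equation}

It remains to average over the data. Since $e^{-u^5}\le\kappa$, Eq.~(\ref{bad}) yields
\begin{equation*}
{\cal G}_{iq}(Mt_0)\le\Big\langle\prod_{m=1}^M(\kappa+\mathbf 1_{m\ {\rm bad}})\Big\rangle\le(2\kappa)^M .
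\end{equation*}
This holds for every $M$. By Eq.~(\ref{spec}), there is no spectral weight below $(1-c\eta)q\Delta^{(e)}-t_0^{-1}\ln2$. This is the lower bound in Eq.~(\ref{thm}), and the proof is complete.

\section{Comparison with experiment}

We identify the gap with the activation energy of the conductivity, as BFLV do; the theorem itself concerns the spectrum. The identification is natural here because all N grains have the same threshold to leading order, whatever the size of their cluster.

The fraction $p(H)$ follows from the distribution of single-grain critical fields. For a square array, the insulator occupies the fields between the 41st and 59th percentiles of that distribution. Plotted against $p$, its activation energy should be symmetric about $p=1/2$ and should fall toward both ends. At leading order the shape is independent of $G$, $E_c$, and $\delta$. Flat grains in a parallel field, which have small $\alpha$, are the natural system for a test.

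BFLV estimated $T_c/\Delta^{(e)}\approx3.2$ and compared it with values between 0.6 and 3 in InO films.\cite{Shahar} For an uncorrelated square array, Eq.~(\ref{sbound}) raises the same estimate above 10. The numerical agreement thus depended on the checkerboard geometry. These films are amorphous and have $G\sim0.1$, so they do not test either calculation quantitatively.

\section{Discussion and conclusions}

The result has several limits. The theorem is asymptotic at fixed $p$ and does not describe the critical regions at the ends of the interval (\ref{window}). Its logarithmic margin is too crude to give a numerical threshold for a real sample. It does establish the exponents in Eq.~(\ref{Gss}) when $L$ is bounded by a power of $\Delta_0/\delta$. Random offset charges, which reduce Coulomb gaps,\cite{PZ} are absent from the model. The cancellation in Eq.~(\ref{J}) would be weakened by a spread of $\Delta_0$, spin-orbit scattering, or exchange corrections. The theorem does not depend on this cancellation and applies whenever $\lambda$ is small enough.

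The contact geometry also matters. In a triangular array the walls cannot branch and form finite loops, so the quantity (\ref{sdef}) vanishes for every $p$. The mechanism requires a contact graph on which the domain walls percolate.

In conclusion, the field-induced insulator of a strongly coupled granular superconductor survives when the S and N grains are arranged at random. Within the phase action its gap is given by Eq.~(\ref{main}) to all orders in charge transfer. Because coexistence holds the field close to a zero of the Josephson coupling, the state can persist up to $G\sim(\Delta_0/\delta)^{1/2}$, apart from logarithmic factors.

\end{document}
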